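\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{A short proof of the zero-electron-mass limit\\
for the Euler--Poisson equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the multidimensional Euler--Poisson equations with damping,
for small ill-prepared data in critical Besov spaces. Xu and Zhang showed
that classical solutions exist globally, uniformly in the electron mass,
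and converge to a damped incompressible Euler flow as this mass vanishes.
We give a short proof of their results. Subtracting a multiple of the
electric field from the velocity turns the equations into a symmetric
hyperbolic system in which every unknown is damped, so the plain energy
estimate gives uniform global existence. The same substitution reduces
the acoustic part to one half Klein--Gordon equation, whose dispersion
follows from Plancherel's theorem and the volume of an ellipsoid. The
convergence rates improve as well. Finally, we show that one endpoint of
the original convergence statement fails for ill-prepared data, and we
find the exact condition under which it holds.
\end{abstract}

\section{Introduction}
The Euler--Poisson equations describe charged fluids in plasmas and
semiconductors. For electrons moving through a fixed ion background of
constant density $\bar n>0$, the scaled density $n$, velocity $v$ and
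electrostatic potential $\phi$ satisfy
\begin{equation}\label{EP}
\left\{\begin{array}{l}
\partial_t n+\dv(nv)=0,\\[1mm]
\partial_t(nv)+\dv(nv\otimes v)+\e^{-2}\nabla P(n)
 =\e^{-2}n\nabla\phi-nv,\\[1mm]
\Delta\phi=n-\bar n,\qquad (n,v)|_{t=0}=(n_0,v_0),
\end{array}\right.
\end{equation}
for $(t,x)\in\R^+\times\R^N$, $N\ge2$. The pressure is $P(n)=An^\gamma$
with $A>0$ and $\gamma\ge1$, and $\e^2$ is the ratio of the electron mass
to the ion mass. As usual, $\nabla\phi=\nabla\Delta^{-1}(n-\bar n)$ means
the unique gradient field in $L^2$ with divergence $n-\bar n$.

Let $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=I-\QQ$. Formally, as $\e\to0$ the
density tends to $\bar n$, and the velocity tends to a solution of the
damped incompressible Euler equations
\begin{equation}\label{Euler}
\partial_tu+u+\PP(u\cdot\nabla u)=0,\qquad \dv u=0,\qquad u|_{t=0}=u_0,
\end{equation}
with $u_0=\PP v_0$. For \emph{ill-prepared} data one only assumes that
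$(n_0-\bar n)/\e$ and $v_0$ are bounded. The solution then contains
acoustic waves of amplitude $O(1)$ and frequency $O(1/\e)$.

Al\`{\i}, Chen, J\"ungel and Peng \cite{ACJP} justified the limit for
well-prepared periodic data, and Al\`{\i} and Chen \cite{AC} also treated
ill-prepared data. Donatelli, Feireisl and Novotn\'y \cite{DFN} studied
viscous flows in unbounded domains through the dispersion of the
Klein--Gordon equation, whose role in \eqref{EP} goes back to Guo
\cite{Guo}. For fixed $\e$, Fang, Xu and Zhang \cite{FXZ} proved global
existence and exponential decay in the critical space
$B^{1+N/2}_{2,1}$. Xu and Zhang \cite{XZ} made this result uniform in
$\e$ and obtained global-in-time convergence for ill-prepared data.

The purpose of this paper is to simplify the proof of the two main
theorems of \cite{XZ}. There, the uniform bound rests on the
Shizuta--Kawashima compensating matrix, additional estimates of the
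electric field, and different Lyapunov functionals at high and low
frequencies. The convergence rests on the acoustic Green matrix, five
oscillatory kernel estimates, a $TT^*$ argument, and an optimization over
frequency ranges. We need none of these steps. Nor do we quote a local
existence theorem or a dispersive estimate: the only results we borrow
are the textbook properties of Besov spaces listed in Section 2.

\subsection{Symmetry}
Put $\psi(n)=\sqrt{P'(n)}$, $c=\psi(\bar n)$, $\beta=(\gamma-1)/2$, and
\[
a=\frac{n-\bar n}{\e\bar n},\qquad E=\frac{\nabla\phi}{\e\bar n},\qquad
m=\frac1\e\int_{\bar n}^n\frac{\psi(s)}{s}\,ds .
\]
Here $m$ is the symmetrizing variable of Makino, Ukai and Kawashima
\cite{MUK}; it is denoted by $m^\e$ in \cite{XZ}. For all $\gamma\ge1$ we
have $\psi(n)=c+\e\beta m$ and
\begin{equation}\label{h}
a=\e^{-1}h(\e m),\qquad h(s)=(1+\beta s/c)^{1/\beta}-1,\qquad
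h'(s)=\frac{1+h(s)}{c+\beta s},
\end{equation}
with $h(s)=e^{s/c}-1$ if $\beta=0$. For classical solutions away from
vacuum, \eqref{EP} is equivalent to
\begin{equation}\label{sym}
\left\{\begin{array}{l}
\partial_tm+v\cdot\nabla m+(c/\e+\beta m)\dv v=0,\\[1mm]
\partial_tv+v+v\cdot\nabla v+(c/\e+\beta m)\nabla m=\bar nE/\e,\\[1mm]
\partial_tE+\e^{-1}\QQ v=-\QQ(av),
\end{array}\right.
\end{equation}
together with $E=\QQ E$ and $\dv E=a$. The third equation is obtained by
applying $\nabla\Delta^{-1}$ to the conservation of mass.

Only $v$ is damped in \eqref{sym}. Our main step is to replace it by
\begin{equation}\label{shift}
w=v-\theta\e E,\qquad 0<\theta\le\tfrac12 .
\end{equation}
Then $\e^{-1}\dv v=\e^{-1}\dv w+\theta a$ and
$\e^{-1}\QQ v=\e^{-1}\QQ w+\theta E$. Thus the singular terms themselves
produce damping for the density and the field, at all frequencies. For
$\theta=1/2$ all acoustic components are damped at the same rate, and the
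damping can be factored out of the acoustic evolution.

The substitution \eqref{shift} adapts the classical use of
$\partial_tu+\theta u$ as an unknown for damped wave equations, see
\cite[Chapter IV]{Temam}. Expanding $\|w\|_{L^2}^2$ gives the cross term
$\e\int E\cdot v$, which appears in \cite{XZ} in the functional for the
lowest frequency block.

\subsection{Main results}
Throughout, $\sigma=1+N/2$ and $\e_0>0$ is arbitrary. The data may depend
on $\e$. The constants $\delta_0,C_0,C$ in the following theorems depend
only on $N,A,\gamma,\bar n$ and $\e_0$.

\begin{thm}\label{T1}
Let $\mu_0=\min\{1/2,\bar n/(2\e_0^2)\}$. There are $\delta_0,C_0>0$ with
the following property. Suppose that $0<\e\le\e_0$ and that, with
$e_0=\nabla\Delta^{-1}(n_0-\bar n)$,
\[
\delta:=\Big\|\Big(\frac{n_0-\bar n}{\e},v_0,\frac{e_0}{\e}\Big)
\Big\|_{B^\sigma_{2,1}}\le\delta_0 .
\]
Then \eqref{EP} has a unique global solution with
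$(n-\bar n,v,\nabla\phi)\in\mathcal C(\R^+;B^\sigma_{2,1})$. It is
classical, and
\begin{equation}\label{decay}
\Big\|\Big(\frac{n-\bar n}{\e},v,\frac{\nabla\phi}{\e}\Big)(t)
\Big\|_{B^\sigma_{2,1}}\le C_0\,\delta\,e^{-\mu_0t},\qquad t\ge0 .
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, the following hold.

{\rm(i)} For $2<p\le\infty$,
\[
\|(m,\QQ v,\nabla\phi/\e)\|_{L^1(\R^+;B^{N/p}_{p,1})}
\le C\e^{\min\{\frac14,\,\frac12-\frac1p\}} .
\]

{\rm(ii)} Let $\dv u_0=0$ and $\|u_0\|_{B^\sigma_{2,1}}\le\delta_0$, for
example $u_0=\PP v_0$. Then \eqref{Euler} has a unique solution
$u\in(\mathcal C\cap L^\infty\cap L^1)(\R^+;B^\sigma_{2,1})$, and for
$2\le p\le\infty$,
\[
\|\PP v-u\|_{(L^\infty\cap L^1)(\R^+;B^{N/p}_{p,1})}
\le C\big(\e^{1/4}+\|\PP v_0-u_0\|_{L^2}\big)^{1/\sigma}.
\]

{\rm(iii)} As $\e\to0$, the triple $(m,\QQ v,\nabla\phi/\e)$ tends to zero
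in $L^1(\R^+;B^{N/2}_{2,1})$ if and only if its initial value tends to
zero in $L^2$.
\end{thm}

\begin{rmk}
Theorem 1.2 of \cite{XZ} asserts the convergence in (i) also for $p=2$,
although the rate obtained there has exponent zero in that case. By
(iii), this endpoint assertion is false. A counterexample is
$n_0=\bar n$, $v_0=\nabla\chi$, with a fixed small nonzero
$\chi\in C_c^\infty$. Every other assertion of Theorems 1.1 and 1.2 of
\cite{XZ} is contained in the theorems above.
\end{rmk}

\begin{rmk}
The exponents of $\e$ in \cite[Section 5.2]{XZ} are at most
$\frac{p-2}{4p}$ for the acoustic part and at most
$\frac{p-2}{2p(N+2)}$ for $\PP v-u$. The exponent in (i), and the
exponent $\frac1{2(N+2)}$ in (ii) for $u_0=\PP v_0$, are never smaller.
They are strictly larger when $2<p<\infty$.
\end{rmk}

Section 2 lists the facts on Besov spaces that we use. Section 3 carries
out the substitution \eqref{shift}, and Section 4 deduces Theorem
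\ref{T1}. Section 5 treats the acoustic waves and then proves Theorem
\ref{T2}.

For other singular limits of \eqref{EP}, in particular the relaxation
limit, we refer to \cite{Peng} and to the recent large-data results
\cite{CJ,PSX}.

\section{Preliminary}
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, and use
the Euclidean norm on the values of vector functions. The notation
$X\approx Y$ means $C^{-1}Y\le X\le CY$. Let $(\Delta_q)_{q\ge-1}$ be the
nonhomogeneous Littlewood--Paley blocks; the spectrum of $\Delta_qf$ lies
in $\{|\xi|\le2^{q+2}\}$. Set
\[
\|f\|_{B^s_{p,1}}=\sum_{q\ge-1}2^{qs}\|\Delta_qf\|_{L^p},\qquad
B^s:=B^s_{2,1}.
\]
Fourier multipliers with bounded symbol, such as $\PP$, $\QQ$ and
$\nabla^2\Delta^{-1}$, are bounded on every $B^s$. The following facts
are standard, see \cite[Chapter 2]{BCD}; for \eqref{comm} see Lemma 2.100
there.

\begin{lem}\label{Besov}
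{\rm(a)} For $2\le p\le\tilde p\le\infty$ we have
$B^{N/p}_{p,1}\hookrightarrow B^{N/\tilde p}_{\tilde p,1}
\hookrightarrow\mathcal C\cap L^\infty$. Also
$B^s\hookrightarrow H^s$ and $B^\sigma\hookrightarrow W^{1,\infty}$.

{\rm(b)} The spaces $B^{\sigma-1}=B^{N/2}$ and $B^\sigma$ are algebras,
and
\begin{gather}
\|f\|_{B^{\sigma-1}}\le
C\|f\|_{L^2}^{1/\sigma}\|f\|_{B^\sigma}^{1-1/\sigma},\label{interp}\\
\sum_{q\ge-1}2^{q\sigma}\|[\Delta_q,f]\partial_jg\|_{L^2}
\le C\|f\|_{B^\sigma}\|g\|_{B^\sigma}.\label{comm}
\end{gather}

{\rm(c)} Let $\varphi$ be smooth near $0$, with $\varphi(0)=0$. On a small
ball of $B^\sigma$ centered at $0$, the map $f\mapsto\varphi(f)$ is
Lipschitz both for the $B^\sigma$ norm and for the $L^2$ norm.
\end{lem}

By scaling, $f\mapsto\e^{-1}\varphi(\e f)$ has property (c) with a radius
and Lipschitz constants that are uniform in $0<\e\le\e_0$.

\section{A fully damped system}
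Let $0<\theta\le1/2$ with $\theta\e^2\le\bar n/2$, and put
\[
\kappa^2=\bar n-\theta(1-\theta)\e^2\in[\bar n/2,\bar n],\qquad \kappa>0.
\]
Our unknown is $U=(m,w,\kappa E)$, in the space
$\HH=\{U\in L^2:E=\QQ E\}$. We regard $v=w+\theta\e E$ and
$a=\e^{-1}h(\e m)$ as functions of $U$. Since $h'(0)=1/c$, the function
$h_1(s)=ch(s)/s-1$ is smooth near $0$ and vanishes at $0$, and
\begin{equation}\label{rho}
ca=m+\e\rho,\qquad \rho:=m\cdot\e^{-1}h_1(\e m).
\end{equation}
We work in the ball $\B=\{U\in\HH:\|U\|_{B^\sigma}\le r\}$. The radius
$r>0$ is independent of $\e$, and so small that Lemma \ref{Besov}(c)
applies to $h$, $h_1$ and $h^{-1}$, and that $|\e a|\le1/2$ on $\B$. In
particular,
\begin{equation}\label{equiv}
\|U\|_{B^\sigma}\approx\|(a,v,E)\|_{B^\sigma}
\quad\text{whenever either side is small enough.}
\end{equation}
Consider the system
\begin{equation}\label{damped}
\left\{\begin{aligned}
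&\partial_tm+\theta m+\frac c\e\dv w
 +v\cdot\nabla m+\beta m\dv w=-\theta\e(\rho+\beta ma),\\
&\partial_tw+w-\theta\QQ w+\frac c\e\nabla m-\frac{\kappa^2}\e E
 +v\cdot\nabla w+\beta m\nabla m\\
&\hspace{45mm}=\theta\e\big(\QQ(av)-(\nabla^2\Delta^{-1}a)v\big),\\
&\partial_tE+\theta E+\frac1\e\QQ w=-\QQ(av).
\end{aligned}\right.
\end{equation}

\begin{lem}\label{Lequiv}
Let $U\in\mathcal C([0,T];B^\sigma)$ take values in $\B$, and suppose that
$\dv E=a$ at $t=0$. Then $U$ solves \eqref{damped} if and only if
$(m,v,E)$ solves \eqref{sym} and $\dv E=a$ on $[0,T]$.
\end{lem}

\begin{proof}
The third equations of the two systems are identical. By \eqref{rho}, the
first equation of \eqref{damped} reads
\begin{equation}\label{first}
\partial_tm+v\cdot\nabla m+(c/\e+\beta m)(\dv v-\theta\e\zeta)=0,
\qquad \zeta:=\dv E-a .
\end{equation}
If $\zeta=0$, this is the first equation of \eqref{sym}. In that case we
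also have $\nabla E=\nabla^2\Delta^{-1}a$. The second equations are then
equivalent, because
\begin{gather*}
\partial_tv=\partial_tw-\theta\QQ v-\theta\e\QQ(av),\qquad
v-\theta\QQ v=w-\theta\QQ w+\theta(1-\theta)\e E,\\
v\cdot\nabla v=v\cdot\nabla w+\theta\e(\nabla^2\Delta^{-1}a)v .
\end{gather*}
It remains to see that \eqref{damped} forces $\zeta=0$. Multiply
\eqref{first} by $h'(\e m)=(1+\e a)/(c+\e\beta m)$, and take the divergence
of the third equation. This gives
\[
\partial_ta+\dv\big((\e^{-1}+a)v\big)=\theta(1+\e a)\zeta,\qquad
\partial_t\dv E+\dv\big((\e^{-1}+a)v\big)=0 .
\]
Hence $\partial_t\zeta=-\theta(1+\e a)\zeta$, and $\zeta(0)=0$ yields
$\zeta=0$.
\end{proof}

Multiply the last equation of \eqref{damped} by $\kappa$. The system takes
the form
\begin{equation}\label{abs}
\partial_tU+LU=G(U):=\Pi\Big(F(U)-\sum_{j=1}^N\A_j(U)\partial_jU\Big).
\end{equation}
Here $\Pi=\operatorname{diag}(1,I,\QQ)$ is the orthogonal projection onto
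$\HH$, the operator $L$ collects the linear terms, $F$ collects the
right-hand sides, and
\[
\A_j(U)=\begin{pmatrix}
v_j&\beta m\,\mathbf e_j^\top&0\\
\beta m\,\mathbf e_j&v_jI&0\\
0&0&0\end{pmatrix},
\]
where $\mathbf e_j$ is the $j$th coordinate vector.

\begin{lem}\label{Lstruct}
There is a constant $K$, independent of $\e$, such that:
\begin{itemize}
\item[\rm(H1)] $L$ is a Fourier multiplier mapping $\HH\cap H^1$ boundedly
into $\HH$, and $\langle LU,U\rangle\ge\theta\|U\|_{L^2}^2$ on
$\HH\cap H^1$;
\item[\rm(H2)] the matrices $\A_j(U)$ are symmetric and linear in $U$,
with $|\A_j(U)|\le K|U|$;
\item[\rm(H3)] for $U,V\in\B$,
\[
\|F(U)\|_{B^\sigma}\le K\|U\|_{B^\sigma}^2,\qquad
\|F(U)-F(V)\|_{L^2}\le K\|U-V\|_{L^2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
We have $\langle\dv w,m\rangle+\langle\nabla m,w\rangle=0$ and
$\langle\QQ w,E\rangle=\langle E,w\rangle$. So all terms with a factor
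$1/\e$ cancel, and
\begin{equation}\label{key}
\langle LU,U\rangle=\theta\|m\|_{L^2}^2+\|\PP w\|_{L^2}^2
+(1-\theta)\|\QQ w\|_{L^2}^2+\theta\|\kappa E\|_{L^2}^2 .
\end{equation}
This proves (H1), and (H2) is clear. Up to a bounded coefficient and
possibly a projection $\QQ$, each term of $F$ is a product of two of the
factors
\[
m,\qquad \e^{-1}h_1(\e m),\qquad a,\qquad \nabla^2\Delta^{-1}a,\qquad v .
\]
Each factor vanishes at $U=0$. By Lemma \ref{Besov}(c) it is Lipschitz on
$\B$ for the $B^\sigma$ and $L^2$ norms, uniformly in $\e$. Since
$B^\sigma$ is an algebra embedded in $L^\infty$, (H3) follows.
\end{proof}

\section{A uniform estimate and global existence}
What remains for Theorem \ref{T1} is the usual energy method, combined
with Friedrichs' approximation as in \cite[Chapter 4]{BCD}. We include
the argument, in a form that also solves \eqref{Euler}.

\begin{prop}\label{Pglobal}
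Let $\Pi$ be a Fourier multiplier which is an orthogonal projection of
$L^2(\R^N;\R^M)$ onto a subspace $\HH$. Let
$\B=\{U\in\HH:\|U\|_{B^\sigma}\le r\}$, and assume {\rm(H1)--(H3)} with
some $\theta>0$. There is $\delta_1=\delta_1(N,M,\theta,r,K)>0$ such that,
for $U_0\in\HH$ with $\|U_0\|_{B^\sigma}\le\delta_1$, equation \eqref{abs}
has a solution $U\in\mathcal C(\R^+;B^\sigma)$ with values in $\B$,
$U(0)=U_0$, and
\[
\|U(t)\|_{B^\sigma}\le2e^{-\theta t}\|U_0\|_{B^\sigma},\qquad t\ge0.
\]
Any two solutions in $\mathcal C([0,T];B^\sigma)$ with values in $\B$ and
the same initial value coincide.
\end{prop}

\begin{proof}
\emph{Step 1: the nonlinear terms.} Let $U,V\in\B$. By symmetry of $\A_j$
and integration by parts,
\[
|\langle\A_j(U)\partial_jW,W\rangle|
\le C\|\nabla U\|_{L^\infty}\|W\|_{L^2}^2,\qquad W\in H^1 .
\]
Take $W=\Delta_qU$ and use \eqref{comm} and (H3). We obtain
\begin{equation}\label{G1}
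\langle\Delta_qG(U),\Delta_qU\rangle\le G_q\|\Delta_qU\|_{L^2},\qquad
\sum_q2^{q\sigma}G_q\le C_1\|U\|_{B^\sigma}^2,
\end{equation}
where
\[
G_q=\|\Delta_qF(U)\|_{L^2}
+\sum_j\|[\Delta_q,\A_j(U)]\partial_jU\|_{L^2}
+C\|\nabla U\|_{L^\infty}\|\Delta_qU\|_{L^2}.
\]
Next take $W=U-V$, and write
$\A_j(U)\partial_jU-\A_j(V)\partial_jV=\A_j(U)\partial_jW+\A_j(W)\partial_jV$.
This gives
\begin{equation}\label{G2}
\langle G(U)-G(V),W\rangle\le C\|W\|_{L^2}^2,\qquad
\|G(U)-G(V)\|_{L^2}\le C\|W\|_{H^1}.
\end{equation}
Uniqueness follows from (H1), \eqref{G2} and Gronwall's inequality. Note
also that $\|G(U)\|_{H^1}\le C\|G(U)\|_{B^{\sigma-1}}\le C$, since
$\sigma\ge2$.

\emph{Step 2: the uniform estimate.} Let $J_k$ be the sharp Fourier
cut-off to $|\xi|\le k$. On $J_k\HH$ the norms of $L^2$, $H^1$ and
$B^\sigma$ are equivalent. By \eqref{G2}, the problem
\[
\partial_tU^k+LU^k=J_kG(U^k),\qquad U^k(0)=J_kU_0,
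\]
is therefore a Lipschitz ordinary differential equation in $J_k\HH$. It
can be solved as long as $\|U^k\|_{B^\sigma}<r$. Apply $\Delta_q$ and take
the inner product with $\Delta_qU^k$. Then (H1) and \eqref{G1} give
\[
e^{\theta t}\|\Delta_qU^k(t)\|_{L^2}\le\|\Delta_qU_0\|_{L^2}
+\int_0^te^{\theta s}G_q(s)\,ds .
\]
Hence the continuous function
$X(T)=\sum_q2^{q\sigma}\sup_{t\le T}e^{\theta t}\|\Delta_qU^k(t)\|_{L^2}$
satisfies
\[
X(0)\le\|U_0\|_{B^\sigma},\qquad
X(T)\le\|U_0\|_{B^\sigma}+C_1\theta^{-1}X(T)^2 .
\]
Choose $\delta_1=\min\{r/4,\theta/(8C_1)\}$. By continuity,
$X(T)\le2\|U_0\|_{B^\sigma}\le r/2$ on the whole interval of existence.
Thus $U^k$ is global.

\emph{Step 3: the limit.} Since $\|(I-J_k)G(U^k)\|_{L^2}\le C/k$, (H1) and
\eqref{G2} give, for $l\ge k$,
\[
\frac d{dt}\|U^k-U^l\|_{L^2}^2\le C\|U^k-U^l\|_{L^2}^2+Ck^{-2}.
\]
So $U^k$ converges in $\mathcal C([0,T];L^2)$ for every $T$. By
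interpolation with the bound in $B^\sigma\hookrightarrow H^2$, it converges
in $\mathcal C([0,T];H^1)$. The limit $U$ inherits the bound on $X$ by
Fatou's lemma, and solves \eqref{abs} by \eqref{G2}. The bound on $X$ makes
$\sum_q\Delta_qU$ converge in $B^\sigma$ uniformly in time. Each block is
continuous, so $U\in\mathcal C(\R^+;B^\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\theta=\mu_0$. By \eqref{equiv} we have
$\|U_0\|_{B^\sigma}\le C\delta\le\delta_1$ if $\delta_0$ is small. Lemma
\ref{Lstruct} and Proposition \ref{Pglobal} give a global solution of
\eqref{damped}, with constants independent of $\e$. By Lemma \ref{Lequiv},
the functions $n=\bar n(1+\e a)\ge\bar n/2$, $v$ and
$\nabla\phi=\e\bar nE$ solve \eqref{EP}. They are continuous in time in the
required sense by Lemma \ref{Besov}(c), and \eqref{equiv} gives
\eqref{decay}. By \eqref{sym} their time derivatives lie in
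$\mathcal C(\R^+;B^{\sigma-1})$, so the solution is classical.

Decrease $\delta_0$ so that $U\in\B$ whenever the norm in \eqref{decay} is
at most $2C_0\delta_0$. Suppose that a second solution agrees with ours on
$[0,T]$, with $T\ge0$. By continuity it obeys this bound slightly beyond
$T$. By Lemma \ref{Lequiv} and Proposition \ref{Pglobal}, the two solutions
agree slightly beyond $T$. Hence they agree for all times.
\end{proof}

\section{Zero-electron-mass limit}
If $\e^2>\bar n$, the estimate in Theorem \ref{T2}(i) already follows from
\eqref{decay}. In Section 5.1, and in the proofs of (i) and (iii), we may
therefore assume $\e^2\le\bar n$ and form $w$ with $\theta=1/2$. By Lemma
\ref{Lequiv} the solution satisfies \eqref{damped} with this value of
$\theta$ (we decrease $\delta_0$ if necessary). By \eqref{decay},
\begin{equation}\label{bounds}
\|(m,a,\rho,v,w,E)(t)\|_{B^\sigma}\le Ce^{-\mu_0t}.
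\end{equation}

\subsection{The acoustic equation}
Set $\nu=\kappa/c$, which is bounded above and below uniformly in $\e$, and
\[
\omega(\xi)=\sqrt{\nu^2+|\xi|^2},\qquad z=\QQ w+ic\,\omega(D)E .
\]
By \eqref{rho} and $\nabla a=\Delta E$,
\[
\frac c\e\nabla m-\frac{\kappa^2}\e E
=-\frac{c^2}\e\,\omega(D)^2E-c\nabla\rho .
\]
Apply $\QQ$ to the second equation of \eqref{damped} and $ic\,\omega(D)$ to
the third, and add. The result is
\begin{equation}\label{KG}
\partial_tz+\frac12z+\frac{ic}\e\,\omega(D)z=f,
\end{equation}
where
\[
f=c\nabla\rho-\QQ(v\cdot\nabla v+\beta m\nabla m)
+\Big(\frac\e2-ic\,\omega(D)\Big)\QQ(av).
\]
By \eqref{bounds} and Lemma \ref{Besov}(b),
\begin{equation}\label{source}
\|z(0)\|_{B^{N/2}}+\|f\|_{L^1(\R^+;B^{N/2})}\le C .
\end{equation}

The next lemma is a known type of Strichartz estimate \cite{Str}. Reducing
an $L^4$ bound to a convolution by Plancherel's theorem is also a known
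device; see \cite{Foschi} and, for the Klein--Gordon equation, \cite{Qui}.
We give a direct proof of the version we need.

\begin{lem}\label{L4}
Let $N\ge2$ and $\nu>0$. If $g\in L^2$ has its spectrum in
$\{|\xi|\le R\}$, then
\[
\|e^{-it\omega(D)}g\|_{L^4(\R\times\R^N)}^4
\le C_N\,\nu^{-1}(\nu+R)^N\|g\|_{L^2}^4 .
\]
\end{lem}

\begin{proof}
For $\eta\in\R^N$ put
\[
\Phi(\xi)=\tfrac12\big(\omega(\eta+\xi)+\omega(\eta-\xi)\big),\qquad
g_\eta(\xi)=\hat g(\eta+\xi)\,\hat g(\eta-\xi).
\]
Up to a constant, the spatial Fourier transform of $(e^{-it\omega(D)}g)^2$
at $2\eta$ is
\[
I_\eta(t)=\int e^{-2it\Phi(\xi)}g_\eta(\xi)\,d\xi .
\]

We first compute the volume $\mathcal V(\tau)$ of $\{\Phi\le\tau\}$. The
number $2\Phi(\xi)$ is the sum of the distances in $\R^{N+1}$ from
$(\xi,\nu)$ to the two points $(\pm\eta,0)$. Thus $\{\Phi\le\tau\}$ is the
section at height $\nu$ of a solid ellipsoid of revolution, with major
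semi-axis $\tau$ and minor semi-axes $b=\sqrt{\tau^2-|\eta|^2}$. The
section has volume zero unless $b>\nu$, that is, unless
$\tau>\omega(\eta)$. In that case, if $\alpha_N$ is the volume of the unit
ball in $\R^N$,
\[
\mathcal V(\tau)=\alpha_N\,\tau b^{N-1}\Big(1-\frac{\nu^2}{b^2}\Big)^{N/2}
=\alpha_N\,\frac\tau b\,(b^2-\nu^2)^{N/2}.
\]
The quotient $\tau/b$ is nonincreasing in $\tau$, and $N\ge2$. Hence
\[
0\le\mathcal V'(\tau)\le\alpha_N\frac\tau b\,N\tau\,(b^2-\nu^2)^{N/2-1}
\le N\alpha_N\,\nu^{-1}\tau^N .
\]

On the support of $g_\eta$ we have $\Phi\le\nu+R$. For
$\chi\in C_c^\infty(\R)$, the Cauchy--Schwarz inequality and Plancherel's
theorem in $t$ therefore give
\begin{align*}
\Big|\int\chi I_\eta\,dt\Big|^2
=\Big|\int\hat\chi(2\Phi)\,g_\eta\,d\xi\Big|^2
&\le\|g_\eta\|_{L^2}^2\int_0^{\nu+R}|\hat\chi(2\tau)|^2\,
\mathcal V'(\tau)\,d\tau\\
&\le C_N\nu^{-1}(\nu+R)^N\|g_\eta\|_{L^2}^2\|\chi\|_{L^2}^2 .
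\end{align*}
So $\|I_\eta\|_{L^2(\R)}^2\le C_N\nu^{-1}(\nu+R)^N\|g_\eta\|_{L^2}^2$.
Integrate in $\eta$. The claim follows from Plancherel's theorem in $x$ and
$\int\|g_\eta\|_{L^2}^2\,d\eta=2^{-N}\|\hat g\|_{L^2}^4$.
\end{proof}

\begin{prop}\label{Pac}
We have
$\|(m,\QQ v,\QQ w,E)\|_{L^1(\R^+;B^{N/4}_{4,1})}\le C\e^{1/4}$.
\end{prop}

\begin{proof}
Let $S(t)=e^{-t/2}e^{-ict\omega(D)/\e}$. H\"older's inequality in time, the
change of variable $t\mapsto ct/\e$, and Lemma \ref{L4} give
\[
\int_0^\infty\|S(t)\Delta_qg\|_{L^4}\,dt
\le C\e^{1/4}2^{qN/4}\|\Delta_qg\|_{L^2},\qquad q\ge-1.
\]
Multiplying by $2^{qN/4}$ and summing, we get
\[
\|S(\cdot)g\|_{L^1(\R^+;B^{N/4}_{4,1})}\le C\e^{1/4}\|g\|_{B^{N/2}} .
\]
Let $\mathcal M$ be one of the multipliers $I$, $\omega(D)^{-1}$ and
$\dv\omega(D)^{-1}$, whose symbols are uniformly bounded. By \eqref{KG},
\[
\mathcal Mz(t)=S(t)\mathcal Mz(0)+\int_0^tS(t-s)\mathcal Mf(s)\,ds .
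\]
Minkowski's inequality and \eqref{source} now give
$\|\mathcal Mz\|_{L^1(\R^+;B^{N/4}_{4,1})}\le C\e^{1/4}$. Since
\[
\QQ w=\operatorname{Re}z,\qquad
cE=\operatorname{Im}\,\omega(D)^{-1}z,\qquad
ca=\operatorname{Im}\,\dv\omega(D)^{-1}z,
\]
the same bound holds for $\QQ w$, $E$ and $a$. It extends to
$m=ca-\e\rho$ and $\QQ v=\QQ w+\e E/2$ by \eqref{bounds}.
\end{proof}

\subsection{Global convergence}
\begin{proof}[Proof of Theorem \ref{T2}{\rm(i)}]
Recall that $\nabla\phi/\e=\bar nE$. For $p\ge4$ the estimate follows from
Proposition \ref{Pac} and Lemma \ref{Besov}(a). For $2<p<4$ put
$\lambda=2-4/p$. H\"older's inequality in $x$, $q$ and $t$ gives
\[
\|g\|_{L^1(\R^+;B^{N/p}_{p,1})}\le
\|g\|_{L^1(\R^+;B^{N/4}_{4,1})}^{\lambda}
\|g\|_{L^1(\R^+;B^{N/2})}^{1-\lambda}.
\]
With \eqref{bounds} this yields the rate $\e^{\lambda/4}=\e^{1/2-1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(ii)}]
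Apply Proposition \ref{Pglobal} with $\Pi=\PP$, $L=I$, $\A_j(u)=u_jI$ and
$F=0$. For small $\delta_0$ it gives a solution of \eqref{Euler} with
$\|u(t)\|_{B^\sigma}\le2\delta_0e^{-t}$. This solution is unique in
$\mathcal C(\R^+;B^\sigma)$, because (H3) holds here for every $r$.

As in \cite{XZ}, we compare the velocities in $L^2$ and then interpolate.
Write $y=\PP v$ and $g=\QQ v$. Since $g$ is a gradient,
\[
v\cdot\nabla v=y\cdot\nabla y+\mathcal R
+\nabla\big(y\cdot g+\tfrac12|g|^2\big),\qquad
\mathcal R=\sum_jg_j(\partial_jy-\nabla y_j).
\]
The pressure and field terms in the second equation of \eqref{sym} are
gradients too. Therefore $d=y-u$ satisfies
\[
\partial_td+d+\PP(y\cdot\nabla d+d\cdot\nabla u+\mathcal R)=0 .
\]
Take the inner product with $d$. As $\dv y=\dv d=0$, we find
\[
\frac12\frac{d}{dt}\|d\|_{L^2}^2\le\|\nabla u\|_{L^\infty}\|d\|_{L^2}^2
+C\|\nabla y\|_{L^2}\|g\|_{L^\infty}\|d\|_{L^2}.
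\]
Here $\nabla u$ is bounded in $L^1(\R^+;L^\infty)$ and $\nabla y$ is
bounded in $L^\infty(\R^+;L^2)$. By (i),
$\|g\|_{L^1(\R^+;L^\infty)}\le C\e^{1/4}$. Gronwall's inequality gives
\[
\sup_{t\ge0}\|d(t)\|_{L^2}\le C\big(\e^{1/4}+\|d(0)\|_{L^2}\big).
\]
Since $\|d(t)\|_{B^\sigma}\le Ce^{-\mu_0t}$, inequality \eqref{interp}
yields
\[
\|d(t)\|_{B^{N/2}}\le C\big(\e^{1/4}+\|d(0)\|_{L^2}\big)^{1/\sigma}
e^{-\mu_0(1-1/\sigma)t}.
\]
This proves (ii), because $B^{N/2}\hookrightarrow B^{N/p}_{p,1}$ for
$2\le p\le\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(iii)}]
Let $Z=(m,\QQ w,\kappa E)$. It is obtained from $(m,\QQ v,\nabla\phi/\e)$
by a constant matrix which is bounded together with its inverse, uniformly
in $\e$. So it suffices to prove the assertion for $Z$. The computation
that gave \eqref{key}, with $\theta=1/2$, shows that
$\langle LU,Z\rangle=\frac12\|Z\|_{L^2}^2$. Hence
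\[
\frac d{dt}\|Z\|_{L^2}^2+\|Z\|_{L^2}^2=2\langle G(U),Z\rangle .
\]
The projections $\QQ$ in $G(U)$ may be dropped from the right-hand side,
because $\QQ w$ and $E$ are gradients. Each remaining term of $G(U)$ is a
product of two functions bounded in $L^2$. Thus
$|\langle G(U),Z\rangle|\le C\|Z\|_{L^\infty}$, and Proposition \ref{Pac}
gives
\[
\sup_{t\ge0}\Big|\,\|Z(t)\|_{L^2}^2-e^{-t}\|Z(0)\|_{L^2}^2\Big|
\le C\e^{1/4}.
\]
If $Z(0)\to0$ in $L^2$, then $Z\to0$ in $L^\infty(\R^+;L^2)$, and so in
$L^1(\R^+;B^{N/2})$ by \eqref{interp} and \eqref{bounds}. The converse
follows from
\[
e^{-1/2}\|Z(0)\|_{L^2}\le\int_0^1\|Z(t)\|_{L^2}\,dt+C\e^{1/8}
\le C\|Z\|_{L^1(\R^+;B^{N/2})}+C\e^{1/8}.\qedhere
\]
\end{proof}

\end{document}
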